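# Tight framelets with maximal vanishing moments and balancing order in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Lu derived balanced *quasi-tight* framelets with maximal vanishing moments from any compactly supported refinable vector of multiplicity $r\ge2$, and asked whether they can be made *tight*. We show that the answer is no in general, even for stable vectors. It is yes for every stable vector once a single zero component is appended, and we give a criterion for when this component is unnecessary. In particular, every stable refinable function, in any dimension, yields a compactly supported tight framelet with maximal vanishing moments. The number of generators depends neither on the mask nor on the order $m$. Under the original hypotheses of Han and Lu, we reduce their number of generators, which grows like $m^{2d-2}$, to within $d+1$ of the worst-case optimum.

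## 1. Introduction

### 1.1 Setting

Let $M$ be a $d\times d$ dilation matrix. Put $S=M^{\mathsf T}$, $q=|\det M|$, $\mathbb T=\mathbb R^d/2\pi\mathbb Z^d$ and $\Omega=2\pi S^{-1}\mathbb Z^d/2\pi\mathbb Z^d$.

"Polynomial" means trigonometric polynomial with complex coefficients, unless stated otherwise. These form the ring $\mathcal R$, and we identify finitely supported filters with their symbols. A square matrix over $\mathcal R$ is *strongly invertible* if its inverse is polynomial. For smooth $f$, we write $f=O(k)$ if all derivatives of order less than $k$ vanish at $0$. Put $\delta_0=1$ and $\delta_x=0$ for $x\ne0$.

Our standing hypothesis is that of [HL].

**(H)** The vector $\phi\in L_2(\mathbb R^d)^r$ has compact support, $a\in\mathcal R^{r\times r}$, $v\in\mathcal R^{1\times r}$, $m\ge1$, and
$$\hat\phi(S\xi)=a(\xi)\hat\phi(\xi),\qquad v(0)\hat\phi(0)=1,\qquad v(S\xi)a(\xi+\omega)=\delta_\omega v(\xi)+O(m)\quad(\omega\in\Omega).$$
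The last relations are the *sum rules* of order $m$.

Let $\theta\in\mathcal R^{r\times r}$, $b\in\mathcal R^{s\times r}$ and $J=\operatorname{diag}(\epsilon_1,\dots,\epsilon_s)$ with $\epsilon_l=\pm1$. Define $\widehat{\mathring\phi}=\theta\hat\phi$, $\hat\psi(S\xi)=b(\xi)\hat\phi(\xi)$ and $\Theta=\theta^*\theta$. The oblique extension principle [HL, Theorem 2.1] says the following. If
$$a(\xi)^*\Theta(S\xi)a(\xi+\omega)+b(\xi)^*Jb(\xi+\omega)=\delta_\omega\Theta(\xi)\quad(\omega\in\Omega),\tag{1}$$
$\|\theta(0)\hat\phi(0)\|=1$ and $\hat\psi(0)=0$, then $\{\mathring\phi;\psi\}$ is a *quasi-tight framelet* with signs $J$. That is, the functions $\mathring\phi_l(\cdot-k)$ and $\psi_{l,j,k}=q^{j/2}\psi_l(M^j\cdot-k)$, $j\ge0$, form a frame of $L_2(\mathbb R^d)$, and
$$f=\sum_{l,k}\langle f,\mathring\phi_l(\cdot-k)\rangle\mathring\phi_l(\cdot-k)+\sum_{l,j,k}\epsilon_l\langle f,\psi_{l,j,k}\rangle\psi_{l,j,k}.$$
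It is *tight* if $J=I$. It has $m$ *vanishing moments* if $\hat\psi=O(m)$. The order of the sum rules is the largest number of vanishing moments possible [HL].

For $r\ge2$, fix an arbitrary integer matrix $\mathsf N$ with $|\det\mathsf N|=r$ and representatives $n_1=0,n_2,\dots,n_r$ of $\mathbb Z^d/\mathsf N\mathbb Z^d$. Let $\Upsilon(\xi)$ be the row $(e^{i\mathsf N^{-1}n_l\cdot\xi})_{l\le r}$. We call $(\theta,b,J)$ a **balanced system** with $s$ generators if the following hold.

* **(B1)** $\{\mathring\phi;\psi\}$ is a quasi-tight framelet with signs $J$ and $m$ vanishing moments.
* **(B2)** $\theta$ is strongly invertible and (1) holds. In terms of the polynomials $\mathring a=\theta(S\cdot)a\theta^{-1}$ and $\mathring b=b\theta^{-1}$, (1) reads
$$\mathring a(\xi)^*\mathring a(\xi+\omega)+\mathring b(\xi)^*J\mathring b(\xi+\omega)=\delta_\omega I.$$
* **(B3)** $\Upsilon\mathring b^*=O(m)$, and $\Upsilon\mathring a^*=c\,\Upsilon(S\cdot)+O(m)$ for some $c\in\mathcal R$ with $c(0)\neq0$.

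By [HL, Theorem 2.5], (B3) is equivalent to the discrete transform being balanced of order $m$.

### 1.2 Previous results

The main theorem of Han and Lu [HL, Theorem 1.1] states that **under (H) with $r\ge2$ a balanced system exists**. Their construction uses both signs and
$$s=\tfrac12\,rq\,\nu(\nu+3),\qquad \nu=\binom{m+d-1}{d-1},\tag{2}$$
generators. Related results are [HL1] for $d=1$, [DH] for $r=1$ and $\theta=1$, and [Lu] for dual framelets.

For $d=1$, tight framelets with maximal vanishing moments are known to exist for stable $\phi$. See [CHS, CHSS, HM] for $r=1$ and [Mo] for $r>1$. These results give neither strong invertibility nor balancing.

For $d\ge2$, Lai and Stöckler [LS] obtain maximal vanishing moments with *rational* masks. Hur, Lubberts and Okoudjou [HLO] extend this approach and bound the number of rational masks by $2^d(q+1)$. Rational masks do not in general give compact support. Compactly supported constructions need a specially designed mask, as in [Sk], or a sum-of-squares hypothesis, as in [LS, CPSS].

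Han and Lu leave two problems open.

1. For $d\ge2$, is there a polynomial $\theta$ satisfying the positivity and moment conditions needed for a tight framelet with $m$ vanishing moments [HL, §1.2]?
2. Can the balanced system be tight, for all $\phi$ or at least for special $\phi$ [HL, §5]?

I know of no later solution of either problem.

### 1.3 New results

Define the transition operator and the Gramian by
$$(TX)(S\xi)=\sum_{\omega\in\Omega}(aXa^*)(\xi+\omega),\qquad \Phi(\xi)=\sum_{k\in\mathbb Z^d}(\hat\phi\hat\phi^*)(\xi+2\pi k).$$
Put $\lambda(X)=v(0)X(0)v(0)^*$. We use the following convergence condition, familiar from the theory of the cascade algorithm.

**(C)** $T^nX\to\lambda(X)\Phi$ uniformly, for every $X\in\mathcal R^{r\times r}$.

Lemma 9 shows that (C) holds whenever $\phi$ is *stable*, meaning $\Phi>0$ on $\mathbb T$. It also holds for $M=2I$ and every box spline whose directions generate $\mathbb Z^d$, stable or not. Throughout,
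$$\kappa=2^{d-1}+1 .$$

**Theorem 1 (tight framelets).** *Assume (H) and (C), with any $r\ge1$.*

*(a) There are $\theta\in\mathcal R^{r\times r}$, invertible at each point of $\mathbb T$, and $b\in\mathcal R^{s\times r}$ with $s=\kappa(rq+d-1)$, such that (1) holds with $J=I$ and $\{\mathring\phi;\psi\}$ is a compactly supported tight framelet with $m$ vanishing moments.*

*(b) The vector $(\phi^{\mathsf T},0)^{\mathsf T}$ of multiplicity $r+1$, with mask $\operatorname{diag}(a,0)$, has a tight balanced system with $(r+1)q+\kappa(r+d)$ generators.*

In (b), the $r+1$ components of $\mathring\phi$ are finite combinations of shifts of $\phi$, and conversely. So the multiresolution analysis is unchanged.

**Theorem 2 (no extra component).** *Assume (H) with $r\ge2$.*

*(a) If a tight balanced system exists, then there is a continuous $G>0$ on $\mathbb T$ with constant determinant and $G-TG\ge0$. In particular,*
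$$\sum_{\omega\in\Omega}|\det a(\xi+\omega)|^{2/r}\le1\quad\text{for all }\xi.\tag{3}$$

*(b) Conversely, suppose that for some such $G$ the matrix $G-TG$ is positive definite on $\mathbb T\setminus\{0\}$ and has rank $r-1$ at $0$. Then there is a tight balanced system with $rq+\kappa(q+r+d-1)$ generators.*

*(c) The hypothesis of (b) holds if (C) holds and $\det a\equiv0$.*

*(d) For all $d\ge1$ and $r\ge2$ there is a stable $\phi$ satisfying (H), with $M=2I$, that has no tight balanced system.*

The matrix $G-TG$ in (a) is always singular at $0$, so the hypothesis of (b) is the strict form of the necessary condition. It involves neither $m$ nor $\mathsf N$.

**Theorem 3 (arbitrary refinable vectors).** *Assume only (H) with $r\ge2$.*

*(a) There is a balanced system with $r(q+1)+2\lceil d/2\rceil$ generators.*

*(b) There is a balanced system with only $r$ negative signs and $r(q+2)-1+\kappa(r+d-1)$ generators.*

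*(c) For all $d,m$ and $r\ge2$ there is an example with $M=3I$ in which every balanced system has at least $r$ negative and at least $rq$ positive signs. In this example both conclusions of Theorem 1 fail, so (C) cannot be omitted there.*

For instance, if $d=3$, $M=2I$, $r=2$ and $m=4$, then (2) gives $2160$ generators and Theorem 3(a) gives $22$.

The bounds involving $\kappa$ come from the following result.

**Theorem 4.** *Every $K\in\mathcal R^{n\times n}$ that is positive definite on $\mathbb T$ equals $PP^*$ for some $P\in\mathcal R^{n\times\kappa n}$.*

That $K$ is a finite sum of Hermitian squares is Dritschel's theorem [Dr]; see also [GL]. There the number of squares depends on $K$. Bounds depending only on the dimension are known for squares of rational functions (Pfister; see [HLO]) and for generic complex forms [FOS].

The use of the inequality $TG\le G$ for $G=\Theta^{-1}$ goes back to the univariate papers above and to [LS, HLO]. We solve it with smooth $G$ of constant determinant, in a form stable under approximation, and only then pass to polynomials. We do not bound the supports of the filters, and we do not decide the boundary case between Theorem 2(a) and 2(b).

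## 2. Sums of squares

### Proof of Theorem 4

For $X=\sum_kX_ke^{ik\cdot\xi}$ put $\|X\|_W=\sum_k\|X_k\|$. This norm is submultiplicative and invariant under adjoints. Let $h=2^{d-1}$.

*Step 1: if $E=E^*\in\mathcal R^{n\times n}$ and $\|E\|_W\le1/h$, then $I+E$ is a sum of $h$ Hermitian squares of $n\times n$ polynomials.*

Let the frequencies of $E$ lie in $[-N,N]^d$. Let $\mathcal H$ be the finite-dimensional real space of Hermitian polynomials with frequencies in this cube. Let $\mathcal B_1,\dots,\mathcal B_h$ be the boxes $[0,N]\times\prod_{j=2}^d(\pm[0,N])$. Each satisfies $\mathcal B_j-\mathcal B_j=[-N,N]^d$.

From each pair $\{k,-k\}$ of nonzero frequencies in the cube, choose a member lying in some box, and assign it to one such box. For $Y\in\mathcal H$, let $Y^{(j)}$ be the sum of the terms of $Y$ assigned to $\mathcal B_j$, with half the constant term added to $Y^{(1)}$. Then
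$$Y=\sum_j\big(Y^{(j)}+Y^{(j)*}\big),\qquad \sum_j\|Y^{(j)}\|_W=\tfrac12\|Y\|_W,\qquad Y^{(j)}Y^{(j)*}\in\mathcal H.$$
The continuous map $Y\mapsto E-h\sum_jY^{(j)}Y^{(j)*}$ sends the ball $\|Y\|_W\le2/h$ of $\mathcal H$ into itself, because $1/h+h(1/h)^2=2/h$. By Brouwer's theorem it has a fixed point $Y$. For this $Y$,
$$\frac1h\sum_{j=1}^h(I+hY^{(j)})(I+hY^{(j)})^*=I+Y+h\sum_jY^{(j)}Y^{(j)*}=I+E.$$

*Step 2.* Choose $\eta>0$ with $K-\eta I>0$ on $\mathbb T$. The function $(K-\eta I)^{1/2}$ is smooth, so its Fourier series converges in $\|\cdot\|_W$. Some partial sum $P_0$ therefore satisfies $\|K-\eta I-P_0P_0^*\|_W\le\eta/h$. Thus $K=P_0P_0^*+\eta(I+E)$ with $E$ as in Step 1. ∎

### Allowing a zero at the origin

Put
$$\nabla_j=(1-e^{-i\xi_j})^m,\quad \nabla=(\nabla_1,\dots,\nabla_d),\quad \rho_j=|\nabla_j|^2,\quad\rho=\sum_j\rho_j,\quad L=4md.$$
Then $\rho>0$ on $\mathbb T\setminus\{0\}$, and $\rho$ is comparable to $\|\xi\|^{2m}$ near $0$.

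Write $f_k\Rightarrow f$ if $f_k\to f$ in $C^\infty(\mathbb T)$ and each $f_k-f$ vanishes to order $L$ at every point of $\Omega$. Every smooth $f$ has polynomials $f_k\Rightarrow f$: take Fourier partial sums, and correct the finitely many derivatives using a fixed family of Hermite interpolation polynomials.

**Lemma 5.** *There are continuous linear operators $Q_1,\dots,Q_d$ on $C^\infty(\mathbb T)$, preserving $\mathcal R$ and commuting with complex conjugation, such that $f=\sum_j\rho_j^2\,Q_jf$ whenever $f=O(L)$.*

*Proof.* Let $\pi_jf=\sum_{l<4m}c_l\,(1-e^{-i\xi_j})^l$, where the $c_l$ are the functions of the other variables for which $f-\pi_jf$ vanishes to order $4m$ on $\{\xi_j=0\}$. By Taylor's formula, $f\mapsto(f-\pi_jf)/\rho_j^2$ is continuous on $C^\infty(\mathbb T)$. It preserves $\mathcal R$, since $\rho_j^2$ is a monomial times $(1-e^{-i\xi_j})^{4m}$.

Put $Q_jf=\rho_j^{-2}(1-\pi_j)\pi_{j-1}\cdots\pi_1f$. Then $f-\sum_j\rho_j^2Q_jf=\pi_d\cdots\pi_1f$, which depends linearly on the derivatives of $f$ at $0$ of order less than $L$. Finally, replace $Q_jf$ by $\frac12\big(Q_jf+\overline{Q_j\bar f}\big)$. ∎

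Call $D\in\mathcal R^{p\times n}$ *admissible* if for each $j$ there is a polynomial $Z_j$ with $DZ_j=\nabla_jI_p$. The $p\times(p+d-1)$ block matrix $\operatorname{diag}(\nabla,I_{p-1})$ is admissible. Admissibility is preserved by appending columns, and by multiplying on the left by a strongly invertible matrix.

**Lemma 6.** *Let $D\in\mathcal R^{p\times n}$ be admissible, and let $K$ be smooth and positive definite on $\mathbb T$. Let $X_k$ be Hermitian polynomials with $X_k\to DKD^*$ in $C^\infty$ and $X_k=DKD^*+O(L)$. Then, for each large $k$, we have $X_k=(DP)(DP)^*$ for some $P\in\mathcal R^{n\times\kappa n}$.*

*Proof.* Take Hermitian polynomials $K_k\Rightarrow K$. The polynomials $E_k=X_k-DK_kD^*$ are $O(L)$ and tend to $0$ in $C^\infty$. Applying $Q_j$ entrywise, put
$$K_k'=K_k+\sum_j\rho_jZ_j(Q_jE_k)Z_j^*.$$
This is a Hermitian polynomial, and $DK_k'D^*=X_k$ by Lemma 5. Since $K_k'\to K$ uniformly, Theorem 4 applies to $K_k'$ for large $k$. ∎

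## 3. The transition operator

### Normalization

For strongly invertible $W$, we may replace $(\hat\phi,a,v,G)$ by $(W\hat\phi,\,W(S\cdot)aW^{-1},\,vW^{-1},\,WGW^*)$. This affects none of our hypotheses or existence statements. Note here that $\det W$ is a monomial, so $|\det W|$ is constant.

After a permutation, $v_1(0)\neq0$. Subtracting polynomial multiples of $v_1$ makes the other entries of $v$ equal to $O(m)$, and such terms may be dropped from $v$. After a scaling we may therefore assume
$$v=v_1e_1^*,\qquad v_1(0)=1.$$
Then $\lambda(X)=X_{11}(0)$, and the first row of $a(0)$ is $e_1^*$. From now on,
$$D=\operatorname{diag}(\nabla,I_{r-1}),\qquad \Delta=DD^*=\operatorname{diag}(\rho,I_{r-1}).$$

Let $\mathcal V$ be the real space of smooth Hermitian $X$ on $\mathbb T$ with $X_{11}=O(2m)$ and $X_{1j}=O(m)$ for $j\ge2$. By the sum rules, the first row of $a(\xi+\omega)$ is $O(m)$ if $\omega\ne0$, and is $(a_{11},O(m))$ if $\omega=0$. Hence
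$$T\mathcal V\subset\mathcal V,\qquad\lambda(TX)=\lambda(X).$$

The operator $T$ preserves positive semidefiniteness. The Gramian is a polynomial, by Poisson summation, and $T\Phi=\Phi$.

The $T$-orbit of a polynomial spans a finite-dimensional space. Indeed, in a norm with $\|M^{-1}\|<1$, the polynomials with frequencies in any sufficiently large ball form a $T$-invariant space.

**Lemma 7.** *If $G\in\Phi+\mathcal V$, then $\lambda(G)=1$ and $Gv^*=\hat\phi+O(m)$. If also $G>0$, then $\hat\phi^*G^{-1}\hat\phi=1+O(2m)$. Moreover, $\Phi+\Delta>0$ on $\mathbb T$.*

*Proof.* Put $g_k(\xi)=v(\xi)\hat\phi(\xi+2\pi k)$. By (H), $g_k=O(m)$ if $k\notin S\mathbb Z^d$, and $g_{Sk}(S\xi)=g_k(\xi)+O(m)$ for all $k$. Since $\bigcap_nS^n\mathbb Z^d=\{0\}$, it follows that $g_k=O(m)$ for all $k\ne0$. Also $g_0=1+O(m)$, because no nonzero form of positive degree is $S$-invariant.

The map $\xi\mapsto(\hat\phi(\xi+2\pi k))_k$ is smooth with values in $\ell_2$. Indeed, it lists the Fourier coefficients on $[0,1]^d$ of the finite sum $\sum_j\phi(x+j)e^{-i(x+j)\cdot\xi}$. Therefore
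$$\Phi v^*=\sum_k\hat\phi(\cdot+2\pi k)\,\overline{g_k}=\hat\phi+O(m),\qquad v\Phi v^*=|g_0|^2+O(2m).$$
By the definition of $\mathcal V$, both asymptotic relations hold with $G$ in place of $\Phi$. This gives the first two claims.

If $G>0$, expanding $(\hat\phi-Gv^*)^*G^{-1}(\hat\phi-Gv^*)=O(2m)$ gives
$$\hat\phi^*G^{-1}\hat\phi=1-|1-g_0|^2+O(2m)=1+O(2m).$$
Finally, $\Delta>0$ off $0$, $\ker\Delta(0)=\mathbb Ce_1$ and $\Phi_{11}(0)=1$. So $\Phi+\Delta>0$. ∎

### Condition (C)

Let $\mathcal P$ be the set of continuous $Y\ge0$ on $\mathbb T$ that are positive definite off $0$ and satisfy $\ker Y(0)=\mathbb Ce_1$. Integrals over $\mathbb T$ use normalized Haar measure.

**Lemma 8.** *Suppose that $TG\le G$ for some continuous $G>0$, and that $\int\operatorname{tr}T^nY\to0$ for some $Y\in\mathcal P$. Then (C) holds.*

*Proof.* Since $T\Phi=\Phi$ and $\lambda(\Phi)=1$, it suffices to show that $T^nX\to0$ for Hermitian polynomials $X$ with $\lambda(X)=0$.

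On the compact set of pairs $(\xi,x)$ with $\|x\|=1$, the function $x^*X(\xi)x$ vanishes wherever $x^*Y(\xi)x$ does. So for each $\varepsilon>0$ there is $c$ with $\pm X\le\varepsilon G+cY$. Then $\pm T^nX\le\varepsilon G+cT^nY$. It follows that $T^nX\to0$ in $L_1$, and hence uniformly, by finite dimensionality. ∎

The next facts are standard in substance. We include proofs.

**Lemma 9.** *Condition (C) holds if $\phi$ is stable. It also holds if $r=1$, $M=2I$ and $a=\prod_l\frac12(1+e^{-iy_l\cdot\xi})$, where the integer vectors $y_l$ generate $\mathbb Z^d$.*

*Proof.* Suppose that $\Phi>0$. Take a continuous $\chi$ supported in $\|\xi\|<\pi$, with $\chi(0)=1$ and $0\le\chi<1$ elsewhere. Let $Y$ be the periodization of $(1-\chi)\hat\phi\hat\phi^*$. On $[-\pi,\pi]^d$ we have $Y=\Phi-\chi\hat\phi\hat\phi^*\ge(1-\chi)\Phi$. Also $\lambda(Y)=0$ and $\operatorname{rank}Y(0)\ge r-1$. Thus $Y\in\mathcal P$.

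By the refinement equation, $T^nY$ is the periodization of $(1-\chi(S^{-n}\cdot))\hat\phi\hat\phi^*$. So $\int\operatorname{tr}T^nY\to0$ by dominated convergence, and Lemma 8 applies with $G=\Phi$.

In the box spline case, some $d$ of the $y_l$ form a basis modulo $2$. Keeping only these factors shows that $T1\le1$. Take $Y=\sum_l|1-e^{-iy_l\cdot\xi}|^2\in\mathcal P$ and put $w_n(t)=2^{-n}\sum_{0\le k<2^n}e^{-ikt}$. Then
$$\int T^nY=2^{nd}\int Y\prod_l|w_n(y_l\cdot\xi)|^2 .$$
In the $l$-th term of $Y$, use $|1-e^{-it}|\,|w_n(t)|\le2^{1-n}$ on the $l$-th factor. Among the other directions keep $d-1$ linearly independent ones; the product of their factors has integral $2^{-n(d-1)}$. Each term is thus at most $4\cdot2^{-n}$, and Lemma 8 applies with $G=1$. ∎

### Solving $G-TG=X$

Put $\Pi X=\sum_{n\ge0}T^nX$ whenever the series converges uniformly. Then $\Pi X-T\Pi X=X$. We need two facts.

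**(P1)** *Under (C), if $X\in\mathcal V$ is a polynomial, then $\Pi X$ is a polynomial in $\mathcal V$.*

Indeed, $T^n\to0$ on the finite-dimensional span of the orbit of $X$. So the series converges geometrically within that span.

**(P2)** *Let $W\ge0$ be continuous, with $\Pi W$ uniformly convergent. Write $X\ll W$ if $X$ is continuous and Hermitian and $\pm X\le cW$ for some $c$. Then $\Pi X$ converges uniformly. If $X_k\ll W$ with a common $c$ and $X_k\to0$ uniformly, then $\Pi X_k\to0$ uniformly.*

Indeed, all tails are bounded by $c$ times the tails of $\Pi W$, and each $T^n$ is bounded in the uniform norm.

## 4. From $G$ to a filter bank

Let $\Gamma$ be a set of representatives of $\mathbb Z^d/M\mathbb Z^d$. Let $F(\xi)$ be the $rq\times r$ block column $q^{-1/2}(e^{-i\gamma\cdot\xi}I_r)_{\gamma\in\Gamma}$. The square matrix $(F(\xi+\omega))_{\omega\in\Omega}$ is unitary.

Every polynomial $x$ with $r$ columns has a polynomial *polyphase matrix* $x^\flat$, given by
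$$x(\xi)=x^\flat(S\xi)F(\xi),\qquad x^\flat(S\xi)=\sum_\omega(xF^*)(\xi+\omega).$$
Define $\mathcal E(X)(S\xi)=\sum_\omega(FXF^*)(\xi+\omega)$. This matrix is unitarily equivalent to $\operatorname{diag}(X(\xi+\omega))_\omega$, and $\mathcal E(X)$ is polynomial if $X$ is. We have $\mathcal E(X^{-1})=\mathcal E(X)^{-1}$ and
$$TX=a^\flat\,\mathcal E(X)\,a^{\flat*}.\tag{4}$$

In the rest of this section $r\ge2$. Call $U\in\mathcal R^{r\times r}$ *adapted* if it is strongly invertible, $UU^*\in\Phi+\mathcal V$, and $vU=g\Upsilon+O(m)$ for a scalar function $g$ that is smooth near $0$ with $g(0)\ne0$.

**Lemma 10.** *If $G\in\Phi+\mathcal V$ is positive definite with constant determinant, then there are adapted $U_k$ with $U_kU_k^*\Rightarrow G$.*

*Proof.* Near $0$, complete the unit rows $vG^{1/2}/\|vG^{1/2}\|$ and $\Upsilon/\sqrt r$ to smooth $SU(r)$-valued matrices $V_1,V_2$ having them as first rows. This is possible because $r\ge2$. Near $0$, write $V_1^*V_2=e^{Z_0}e^{Z(\xi)}$, where $Z_0,Z(\xi)\in\mathfrak{su}(r)$ and $Z$ is smooth. Multiplying $Z$ by a cutoff extends this to a smooth $V:\mathbb T\to SU(r)$.

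The matrix $U=G^{1/2}V$ satisfies $UU^*=G$, and $vU=g\Upsilon$ near $0$ with $g>0$.

Let $c=(\det G)^{1/(2r)}$. The path $(c^{-2}G)^{t/2}e^{tZ_0}e^{tZ}$, $0\le t\le1$, joins $I$ to $U/c$ through smooth maps $\mathbb T\to SL_r(\mathbb C)$. Subdividing it writes $U/c$ as a finite product of such maps, each uniformly close to $I$.

By Gaussian elimination, each factor is a product of elementary matrices $e_{jl}(f)=I+fe_je_l^*$, with $j\ne l$ and $f$ smooth, and a diagonal matrix of determinant one. The diagonal matrix is also such a product, by Whitehead's identity
$$\operatorname{diag}(f,1/f)=w(f)w(-1),\qquad w(f)=e_{12}(f)\,e_{21}(-1/f)\,e_{12}(f).$$

Thus $U$ is $c$ times a finite product of matrices $e_{jl}(f)$. Replace each $f$ by polynomials $f_k\Rightarrow f$. This gives strongly invertible $U_k\Rightarrow U$. They are adapted because $L\ge2m$. ∎

For adapted $U$ we use the notation
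$$\theta=U^{-1},\qquad A=\mathring a^\flat,\qquad u=U^*e_1,\qquad H=UU^*-T(UU^*)\in\mathcal V.$$
Since $(AA^*)(S\xi)=\sum_\omega(\mathring a\mathring a^*)(\xi+\omega)$, we have
$$I-AA^*=\theta H\theta^*,\qquad\theta^*u=e_1.\tag{5}$$

**Lemma 11.** *Let $U$ be adapted.*

*(i) If $B\in\mathcal R^{s\times rq}$ satisfies $B^*JB=I-A^*A$ and $BA^*u=O(m)$, then there is a balanced system with signs $J$.*

*(ii) If $H=CJ'C^*$, where $J'$ is a diagonal sign matrix and $C$ is a polynomial whose first row is $O(m)$, then there is a balanced system with signs $\operatorname{diag}(I_{rq},J')$.*

*Proof.* (i) Put $\mathring b(\xi)=B(S\xi)F(\xi)$ and $b=\mathring b\theta$. Evaluate $A^*A+B^*JB=I$ at $S\xi$, and multiply by $F(\xi)^*$ on the left and $F(\xi+\omega)$ on the right. This gives (B2).

Put $\mathring v=vU=v_1u^*$. By Lemma 7,
$$\widehat{\mathring\phi}=\theta\,UU^*v^*+O(m)=\mathring v^*+O(m).$$
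In particular $\|\widehat{\mathring\phi}(0)\|^2=\mathring v(0)\widehat{\mathring\phi}(0)=v(0)\hat\phi(0)=1$.

The mask $\mathring a$ satisfies the sum rules with $\mathring v$, so $(\mathring vA)(S\xi)=\mathring v(\xi)F(\xi)^*+O(m)$. Hence
$$\hat\psi(S\xi)=B(S\xi)F(\xi)\mathring v(\xi)^*+O(m)=(BA^*\mathring v^*)(S\xi)+O(m)=O(m).$$
The oblique extension principle now gives (B1).

Finally, $\widehat{\mathring\phi}=\bar g\Upsilon^*+O(m)$. So $\mathring b\widehat{\mathring\phi}=O(m)$ and $\mathring a\widehat{\mathring\phi}=\widehat{\mathring\phi}(S\cdot)$ give (B3), with any polynomial $c=g(S\cdot)/g+O(m)$.

(ii) We use the completion formula of [LS]. Put $C_1=\theta C$, so that $I-AA^*=C_1J'C_1^*$, and let
$$B=\begin{pmatrix}I-A^*A\\ C_1^*A\end{pmatrix},\qquad J=\operatorname{diag}(I_{rq},J').$$
Then $B^*JB=(I-A^*A)^2+A^*(I-AA^*)A=I-A^*A$. Moreover,
$$BA^*u=\begin{pmatrix}A^*C_1J'\\ I-C_1^*C_1J'\end{pmatrix}C_1^*u,\qquad C_1^*u=C^*e_1=O(m).$$
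So (i) applies. ∎

**Proposition 12.** *Let $G\in\Phi+\mathcal V$ be positive definite with constant determinant. Suppose that $G-TG=D'KD'^*$, where $D'\in\mathcal R^{r\times n}$ is admissible with first row $O(m)$, and $K$ is smooth and positive definite on $\mathbb T$. Then there is a tight balanced system with $rq+\kappa n$ generators.*

*Proof.* Take $U_k$ from Lemma 10. The polynomials $U_kU_k^*-T(U_kU_k^*)$ converge to $D'KD'^*$ in $C^\infty$ and agree with it up to $O(L)$. By Lemma 6, for large $k$ they have the form $(D'P)(D'P)^*$, where $P$ has $\kappa n$ columns. Apply Lemma 11(ii). ∎

## 5. Proof of Theorem 1

Put $G=\Phi+\Pi\Delta$. By (P1) and Lemma 7,
$$G\in\Phi+\mathcal V,\qquad G\ge\Phi+\Delta>0,\qquad G-TG=\Delta.$$

**Part (b).** The extended vector satisfies (H) with mask $\operatorname{diag}(a,0)$ and row $(v,0)$. Its Gramian is $\operatorname{diag}(\Phi,0)$. Let $T^+$ be its transition operator.

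The matrix $G^+=\operatorname{diag}(G,1/\det G)$ is smooth and positive definite, and has determinant one. It differs from the Gramian by an element of the corresponding space $\mathcal V$. With $D^+=\operatorname{diag}(\nabla,I_r)$,
$$G^+-T^+G^+=\operatorname{diag}(\Delta,1/\det G)=D^+\operatorname{diag}(I_{r+d-1},1/\det G)\,D^{+*}.$$
Apply Proposition 12 with multiplicity $r+1$ and $n=r+d$.

**Part (a).** Put $\mathcal N(\Theta)=\mathcal E(\Theta)-a^{\flat*}\Theta a^\flat$ and $N=\mathcal N(G^{-1})$. For $Z=G^{-1/2}a^\flat\mathcal E(G)^{1/2}$, formula (4) gives
$$I-ZZ^*=G^{-1/2}\Delta G^{-1/2},\qquad I-Z^*Z=\mathcal E(G)^{1/2}N\,\mathcal E(G)^{1/2}.$$
These two matrices have the same eigenvalues, with multiplicity, apart from the eigenvalue $1$. Hence $N>0$ off $0$, the matrix $N(0)\ge0$ has a one-dimensional kernel, and $\det N$ is $\rho$ times a smooth positive function.

After reordering the rows of $F$, the lower right block $N'$ of $N$, of size $rq-1$, is positive definite at $0$. Taking the Schur complement, near $0$ we get
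$$N=\begin{pmatrix}\nabla&w\\0&I\end{pmatrix}\begin{pmatrix}gI_d&0\\0&N'\end{pmatrix}\begin{pmatrix}\nabla&w\\0&I\end{pmatrix}^{*},$$
with $w$ and $g>0$ smooth.

Extend the germ of the row $w$ smoothly to $\mathbb T$, and choose a polynomial $w_0=w+O(L)$. By Lemma 5, $w=w_0+\nabla Y$ with $Y$ smooth. Thus
$$\begin{pmatrix}\nabla&w\\0&I\end{pmatrix}=\tilde D\begin{pmatrix}I&Y\\0&I\end{pmatrix},\qquad \tilde D:=\begin{pmatrix}\nabla&w_0\\0&I\end{pmatrix}=\begin{pmatrix}1&w_0\\0&I\end{pmatrix}\begin{pmatrix}\nabla&0\\0&I\end{pmatrix}.$$
So $\tilde D$ is admissible, and near $0$ we have $N=\tilde DK\tilde D^*$ with $K>0$ smooth.

Off $0$, the matrix $\tilde D$ has the smooth right inverse $R=\tilde D^*(\tilde D\tilde D^*)^{-1}$. There the same identity holds with $K=RNR^*+I-R\tilde D>0$. A partition of unity gives a smooth $K>0$ on $\mathbb T$ with $N=\tilde DK\tilde D^*$.

Take polynomials $\theta_k\Rightarrow G^{-1/2}$, and apply Lemma 6 to $X_k=\mathcal N(\theta_k^*\theta_k)$. For large $k$, the matrix $\theta=\theta_k$ is invertible on $\mathbb T$, and $\mathcal N(\theta^*\theta)=B^*B$ for a polynomial $B$ with $\kappa(rq+d-1)$ rows. Then $b(\xi)=B(S\xi)F(\xi)$ satisfies (1) with $J=I$.

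By Lemma 7, $\|\theta\hat\phi\|^2=1+O(2m)$. So (1) with $\omega=0$ gives
$$\|\hat\psi(S\xi)\|^2=\|(\theta\hat\phi)(\xi)\|^2-\|(\theta\hat\phi)(S\xi)\|^2=O(2m).$$
Hence $\hat\psi=O(m)$, and the oblique extension principle completes the proof. ∎

## 6. Proof of Theorem 2

Let $E_j=e_je_j^*$. Fix continuous cutoffs $\chi_k:\mathbb T\to[0,1]$, each equal to $1$ near $0$, with supports shrinking to $\{0\}$. Norms of functions are uniform norms. We use the inequality $X\le r\operatorname{diag}(X_{11},\dots,X_{rr})$, valid for $X\ge0$.

### Part (a)

Let $A=\mathring a^\flat$ and $G=(\theta^*\theta)^{-1}$. Since $\det\theta$ is a monomial, $\det G$ is constant. Condition (B2) with $J=I$ gives $A^*A\le I$. Hence $\theta(G-TG)\theta^*=I-AA^*\ge0$. By Minkowski's determinant inequality,
$$(\det G)^{1/r}\ge(\det TG(S\xi))^{1/r}\ge(\det G)^{1/r}\sum_\omega|\det a(\xi+\omega)|^{2/r}.$$
This proves (3).

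### Part (b)

Scale $G$ so that $\lambda(G)=1$, and put $H=G-TG$. Since $\lambda(H)=0$, the hypothesis says that $H\in\mathcal P$. Since $\sum_{n<k}T^nH\le G$ for all $k$, Lemma 8 gives (C).

The sequence $T^nI$ is then bounded. By positivity, the operators $T^n$ are uniformly bounded, and the convergence in (C) extends to continuous $X$. Thus $G=\Phi+\Pi H$, with uniform convergence. We apply (P2) with $W=H+\Delta$.

We shall approximate $G$ by an element of $\Phi+\mathcal V$, with enough positivity to spare that the determinant can then be corrected.

*Step 1: if $0\le X\ll W$, then $\Pi X$ is a uniform limit of functions $\Pi(DKD^*)$ with $K\ge0$ polynomial.*

Since $W(0)e_1=0$, we have $X(0)=\operatorname{diag}(0,X_0)$. As a constant function, this equals $DK^0D^*$ with $K^0=\operatorname{diag}(0_d,X_0)$. Put $X_k=\chi_kX(0)+(1-\chi_k)X$. By (P2), $\Pi X_k\to\Pi X$.

With $R=D^*\Delta^{-1}$ off $0$, we have $X_k=DK_kD^*$, where $K_k=\chi_kK^0+(1-\chi_k)RXR^*$ is continuous and nonnegative. Approximate $K_k$ by its Fejér means and use (P2) again.

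*Step 2: extra columns.* Let $F_1,\mathcal E_1$ be the scalar versions of $F,\mathcal E$. Define $Y\in\mathcal R^{r\times q}$ by $a(\xi)e_2=Y(S\xi)F_1(\xi)$. By the sum rules and $ve_2=0$, the first row of $Y$ is $O(m)$. For scalar functions $t$,
$$T(tE_2)=Y\mathcal E_1(t)Y^*,\qquad\|\mathcal E_1(t)\|\le\|t\|.\tag{6}$$
Put $D'=(D,\ Y)$ and $\Delta'=D'D'^*$. Then $D'$ is admissible, its first row is $O(m)$, and $\Delta'\ll\Delta$.

*Step 3: for each $\varepsilon>0$ there are $X\ll W$ and $c_\varepsilon\ge1$ with $\|\Pi X\|\le\varepsilon$ and $\Delta'\le X+c_\varepsilon H$.*

Put $\sigma=H_{11}+\rho$. Write $x=x_1e_1+x'$ with $x'\perp e_1$. The triangle inequality for the seminorm defined by $H$ gives
$$H_{11}|x_1|^2\le2x^*Hx+2x'^*Hx',\qquad x'^*Hx'\le2x^*Hx+2H_{11}|x_1|^2.$$
The first inequality shows that $\sigma E_1\ll W$. Since $H(0)$ is positive definite on $e_1^\perp$, the second shows that $\Delta'\le c_1(H+\sigma E_1)$ near $0$, for some $c_1$.

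Take $X=c_1\chi_k\sigma E_1$. As $\sigma(0)=0$, (P2) gives $\|\Pi X\|\le\varepsilon$ for large $k$. On a neighbourhood of $0$ we have $\Delta'\le X+c_1H$. Outside it, $H$ is uniformly positive definite. This proves the claim.

*Step 4: correcting the determinant.* Let $\varepsilon$ be small, take $X$ from Step 3, and put $\eta=1/c_\varepsilon\le1$. Then $H'=H+\eta(X-\Delta')$ satisfies $0\le H'\ll W$. By Step 1, choose a polynomial $K\ge0$ with $\|\Pi(DKD^*-H')\|\le\varepsilon\eta$. Put
$$G_1=\Phi+\Pi(DKD^*+\eta\Delta').$$
By (P1), $G_1\in\Phi+\mathcal V$. Also $G_1-G=\Pi(DKD^*-H')+\eta\Pi X$, so $\|G_1-G\|\le2\varepsilon\eta$.

Let $t$ be $\det G-\det G_1$ divided by the $(2,2)$ cofactor of $G_1$. For small $\varepsilon$ this is a smooth real function, since $\det G$ is constant. It satisfies $\|t\|\le c_2\varepsilon\eta$, where $c_2$ depends only on $G$.

Fix $\varepsilon$ so small that $c_2\varepsilon<1$ and $G_2=G_1+tE_2$ is positive definite. Then $G_2\in\Phi+\mathcal V$, and $\det G_2=\det G$ is constant. By (6),
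$$G_2-TG_2=D'\operatorname{diag}\big(K+\eta I+te_{d+1}e_{d+1}^*,\ \ \eta I-\mathcal E_1(t)\big)D'^*.$$
The middle matrix is smooth and positive definite, because $\|t\|<\eta$. Apply Proposition 12 with $n=q+r+d-1$.

### Part (c)

By (P2) with $W=\Delta$, we may pass to a subsequence of cutoffs with $\|\Pi(\chi_k\rho E_1)\|\le2^{-k}$. Then $\sigma=\rho+\sum_k\chi_k\rho$ is continuous, and $\sigma/\rho\to\infty$ at $0$. The function
$$G_0=\Phi+\Pi\Delta+\sum_k\Pi(\chi_k\rho E_1)$$
is continuous and positive definite, and $G_0-TG_0=H_0:=\operatorname{diag}(\sigma,I_{r-1})$.

Let $\varepsilon>0$. Below, $c$ denotes constants independent of $\varepsilon$.

For each $\zeta\in\mathbb T$ choose a unit vector $x_\zeta\in\ker a(\zeta)$. Applying $v(S\zeta)$ to $a(\zeta)x_\zeta=0$ and using the sum rules gives $|e_1^*x_\zeta|^2\le c\rho(\zeta)$, uniformly in $\zeta$. In particular $e_1^*x_0=0$. So every $\zeta$, including $0$, has a neighbourhood on which
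$$\|a(\xi)x_\zeta\|^2\le\varepsilon,\qquad|e_1^*x_\zeta|^2\le2c\rho(\xi).$$
Combine finitely many of the matrices $x_\zeta x_\zeta^*$ by a partition of unity. This gives a continuous $K\ge0$ with
$$\operatorname{tr}K=1,\qquad\|aKa^*\|\le\varepsilon,\qquad K\le c\Delta.$$

For $t\ge0$, the quantity $\det(G_0+tK)$ is strictly increasing in $t$ and is at least $(1+t/\|G_0\|)\det G_0$. Hence there is a unique function $t\ge0$ with $\det(G_0+tK)\equiv\max_{\mathbb T}\det G_0$. It is continuous, and $t\le c$.

Now $T(tK)\le c\varepsilon I$ and $T(tK)\le cT\Delta$. Also $(T\Delta)_{11}\le c\rho$, because $T\Delta\in\mathcal V$. Therefore
$$T(tK)\le c\operatorname{diag}\big(\min(\rho,\varepsilon),\ \varepsilon I_{r-1}\big).$$
Since $\sigma/\rho\to\infty$ at $0$ and $\sigma>0$ elsewhere, the right side is at most $H_0/2$ for small $\varepsilon$. So $G=G_0+tK$ has constant determinant and $G-TG\ge H_0/2$. As $\lambda(G-TG)=0$, the hypothesis of (b) holds.

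### Part (d)

First let $d=1$, $M=2$ and $z=e^{-i\xi}$. On $L_2[0,1]$, with functions extended by zero, define $Wf=f(2\cdot)-\frac12f(2\cdot-1)$. Then $\|W\|^2=5/8$. Put $h_0=\mathbf 1_{[0,1)}$ and $h_j=(I-W)^{-j}h_0$.

For $k\ge1$, the function $W^kh_0$ is constant on the dyadic intervals of length $2^{-k}$, but not on those of length $2^{1-k}$. So the $W^kh_0$, $k\ge0$, are linearly independent. Applying $(I-W)^{r-1}$ shows that $h_0,\dots,h_{r-1}$ are linearly independent. Let $\Phi_0>0$ be their Gram matrix.

Put $\phi_0=h_0$ and $\phi_j=h_j-\frac12h_j(\cdot-1)$ for $1\le j<r$. The Gramian of $\phi$ is $C\Phi_0C^*$ with $C=\operatorname{diag}(1,(1-z/2)I_{r-1})$. So $\phi$ is stable, and its mask is unique.

From $h_j=h_0+\sum_{l=1}^jWh_l$ and $Wh_l=\phi_l(2\cdot)$ we obtain
$$\hat\phi_0(2\xi)=\frac{1+z}2\hat\phi_0(\xi),\qquad\hat\phi_j(2\xi)=\frac{2-z^2}4\Big((1+z)\hat\phi_0(\xi)+\sum_{l=1}^j\hat\phi_l(\xi)\Big).$$
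Thus (H) holds with $m=1$ and $v=(1,0,\dots,0)$, and $a$ is lower triangular. At $z=\pm i$ we have $|\det a|^2=\frac12(9/16)^{r-1}$. So at $\xi=\pi/2$ the left side of (3) equals $(9/8)^{(r-1)/r}>1$. By (a), no tight balanced system exists.

For $d>1$, multiply $\phi(x_1)$ by $\mathbf 1_{[0,1)^{d-1}}(x_2,\dots,x_d)$ and evaluate (3) at $(\pi/2,0,\dots,0)$. ∎

### Two applications

**Stable vectors at the next scale.** Let $\phi$ be stable and satisfy (H), with any $r\ge1$. Put $\phi^\sharp=\sqrt q\,(\phi(M\cdot-\gamma))_{\gamma\in\Gamma}$. Then $\widehat{\phi^\sharp}(S\cdot)=F\hat\phi$ and $\hat\phi=a^\flat\widehat{\phi^\sharp}$.

So $\phi^\sharp$ satisfies (H) with mask $Fa^\flat$, row $va^\flat$ and the same $m$. Its Gramian is $\mathcal E(\Phi)>0$, and its mask has rank at most $r<rq$. By Theorem 2(c), the stable vector $\phi^\sharp$ has a tight balanced system.

**The example of Han and Lu.** In [HL, Example 1], $d=r=m=2$ and
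$$M=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad a=\frac14\begin{pmatrix}2&(1+e^{i\xi_1})(1+e^{i\xi_2})\\2e^{-i\xi_1}&0\end{pmatrix}.$$
Put $c_j=\cos(\xi_j/2)$, $s_j=\sin(\xi_j/2)$, $y=s_1^2+s_2^2$, $t=c_1^2s_2^2+s_1^2c_2^2$ and $\omega=(\pi,\pi)$. Then $y(\xi+\omega)=2-y(\xi)$ and $y(S\xi)=2t(\xi)$.

Take $G=\operatorname{diag}(g_1,g_2)$ with $g_1=1-y/10$ and $g_2=1/(2g_1)$. Then $\frac12\le g_2\le\frac12+\frac y{10}$. For $H=G-TG$ we find
$$H_{22}(S\xi)=g_2(S\xi)-\tfrac9{20}\ge\tfrac1{20},\qquad|H_{12}(S\xi)|=\tfrac1{20}|1-y(\xi)|\le\tfrac1{20},$$
$$H_{11}(S\xi)=\tfrac{11}{20}-\tfrac t5-g_2(\xi)c_1^2c_2^2-g_2(\xi+\omega)s_1^2s_2^2\ge\tfrac1{20}+\tfrac t{10}.$$
The last step uses $c_1^2c_2^2+s_1^2s_2^2=1-t$, together with $yc_1^2c_2^2\le t$ and $(2-y)s_1^2s_2^2\le t$.

So $H>0$ off $0$, and $H(0)$ has rank one. By Theorem 2(b), this example has a tight balanced system.

## 7. Proof of Theorem 3

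Condition (C) is no longer assumed. Write $H=\begin{pmatrix}H_{11}&h\\h^*&H'\end{pmatrix}$, where $h$ is a row of length $r-1$.

**Lemma 13.** *For each $\tau\in\{0,1\}$ there is an adapted $U$ whose matrix $H$ satisfies $H_{11}=\tau(\rho+hh^*)+O(L)$.*

*Proof.* By Lemma 10, it suffices to obtain this relation for $H=G-TG$, where $G\in\Phi+\mathcal V$ is positive definite with constant determinant.

Start with $G=\Phi+\Delta+tE_2$, where the smooth function $t\ge0$ is chosen so that $\det G\equiv\max\det(\Phi+\Delta)$. Since $H\in\mathcal V$, the error $e=H_{11}-\tau(\rho+hh^*)$ is $O(2m)$.

Suppose that $e=O(k)$ with $k\ge2m$, and let $e^{[k]}$ be its Taylor form of degree $k$. On real forms of degree $k$, the map $p\mapsto p\circ S^{-1}$ has spectral radius less than one. So there is such a form $p$ with $p-p\circ S^{-1}=-e^{[k]}$.

Choose a smooth real $g$ on $\mathbb T$, equal to $p$ near $0$ and vanishing near $\Omega\setminus\{0\}$. Replace $G$ by $ZGZ$, where $Z=\operatorname{diag}(\exp(g/2),\exp(-g/2),I_{r-2})$. This preserves positivity and the determinant.

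The increment $X=ZGZ-G$ is $O(k)$, so it lies in $\mathcal V$. It vanishes near $\Omega\setminus\{0\}$. Since $G_{11}(0)=1$, we have $X_{11}=p+O(k+1)$. Since the first row of $a(0)$ is $e_1^*$, we have $(TX)_{11}=p\circ S^{-1}+O(k+1)$.

So $H_{11}$ changes by $-e^{[k]}+O(k+1)$, while $hh^*$ changes by $O(k+m)$. The new error is $O(k+1)$. Repeat until $k=L$. ∎

### Part (a)

Take $U$ from Lemma 13 with $\tau=0$. Put $f=H_{11}$ and $y=A^*u$. By (5),
$$\|u\|^2-\|y\|^2=f,\qquad Ay=u-\theta He_1=u+O(m).$$
Since $\|u(0)\|^2=\lambda(UU^*)=1$, we have $y(0)\ne0$. Choose a polynomial row $\ell$ with $\ell y=1+O(m)$, and put
$$B_+=I_{rq}-y\ell,\qquad B_-=A-u\ell.$$
Then $B_\pm y=O(m)$. On expanding, the cross terms cancel because $A^*u=y$, and we obtain
$$I-A^*A=B_+^*B_+-B_-^*B_-+f\,\ell^*\ell.$$

By Lemma 5, $f=\sum_j\rho_jg_j$ with real polynomials $g_j=\rho_jQ_jf=O(2m)$. Group the indices in pairs, adding a zero term if $d$ is odd. For a pair $j,l$ put $\alpha=\rho_j+i\rho_l$ and $\beta=g_j+ig_l$. Then
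$$\rho_jg_j+\rho_lg_l=\big|\tfrac12(\alpha+\beta)\big|^2-\big|\tfrac12(\alpha-\beta)\big|^2.$$

Let $B$ consist of the rows of $B_+$, the rows of $B_-$, and the $2\lceil d/2\rceil$ rows $\frac12(\alpha\pm\beta)\ell$. Let $J$ carry the corresponding signs. Then $B^*JB=I-A^*A$ and $By=O(m)$, so Lemma 11(i) applies.

### Part (b)

Take $U$ from Lemma 13 with $\tau=1$. By Lemma 5, $H_{11}-hh^*=\sum_j\rho_j(1+\rho_jf_j)$ with real polynomials $f_j$. For a large constant $\mu>0$, the polynomial
$$K=\operatorname{diag}\big(1+\rho_1f_1+\mu\rho,\ \dots,\ 1+\rho_df_d+\mu\rho,\ \ H'+(\mu-1)I\big)$$
is positive definite on $\mathbb T$. Write $K=PP^*$ by Theorem 4, and put
$$C_0=\begin{pmatrix}h\\I_{r-1}\end{pmatrix},\qquad C_-=\sqrt\mu\,\operatorname{diag}(\rho,I_{r-1}).$$
Then
$$H=C_0C_0^*+(DP)(DP)^*-C_-C_-^*.$$
The matrices $C_0$, $DP$ and $C_-$ have first rows $O(m)$. They have $r-1$, $\kappa(r+d-1)$ and $r$ columns respectively. Apply Lemma 11(ii).

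### Part (c)

With $z=e^{-i\xi}$, define univariate compactly supported splines $f_n$ and masks $p_n$ by
$$\hat f_n(\xi)=\Big(\frac{1+z^3}2\Big)^{n+1}\Big(\frac{1-z}{i\xi}\Big)^n,\qquad p_n(\xi)=(1-z^3+z^6)^{n+1}\Big(\frac{1+z+z^2}3\Big)^n.$$
Then $\hat f_n(3\xi)=p_n(\xi)\hat f_n(\xi)$, $p_n(0)=1$ and $p_n(\pi)=3$. Also, $p_n$ vanishes on $\pi/9+\frac{2\pi}3\mathbb Z$.

Let $\phi$ consist of the $d$-fold tensor powers of $f_m,\dots,f_{m+r-1}$, and let $a$ be the corresponding diagonal mask. Then (H) holds with $M=3I$ and $v=v_1e_1^*$, where $v_1=1/\hat\phi_1+O(m)$. Consider any balanced system.

The point $\xi^0=(\pi,0,\dots,0)$ of $\mathbb T$ is fixed by $S$, and $a(\xi^0)=3I$. So $\mathring a(\xi^0)=3I$, and (B2) gives $\mathring b(\xi^0)^*J\mathring b(\xi^0)=-8I_r$. Hence $J$ has at least $r$ negative entries.

For $\xi^1=(\pi/9,0,\dots,0)$, the mask vanishes on $\xi^1+\Omega$. By (B2), the $s\times rq$ matrix $\mathcal B=(\mathring b(\xi^1+\omega))_\omega$ satisfies $\mathcal B^*J\mathcal B=I_{rq}$. Hence $J$ has at least $rq$ positive entries.

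Finally, either conclusion of Theorem 1 would give a continuous $\Theta>0$ with $\Theta\ge a^*\Theta(S\cdot)a$. For Theorem 1(b), take the upper left $r\times r$ block of $\theta^*\theta$. At $\xi^0$ this inequality reads $\Theta(\xi^0)\ge9\Theta(\xi^0)$, which is impossible. ∎
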